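\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\p}[1]{\medskip\noindent\emph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\Tw}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dist}{dist}

\title{A polynomial-time solution to twisting problems for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The twisting problem asks whether the composition of a fixed Thurston map with a given mapping class is equivalent to a rational map, and if so, to which one. We solve it in polynomial time for every Thurston map with four post-critical points and hyperbolic orbifold. For any number of post-critical points, we solve it in polynomial time for every map that does not cover a pillowcase, and in particular for every bicritical map of degree at least $3$. With four points we also obtain the optimal bound on the height of an obstruction. The main new tool is that the intersection number of two curves can drop only polylogarithmically many times under repeated lifting.
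\end{abstract}
\maketitle

\section{Introduction}
Let $f:S^2\to S^2$ be an orientation-preserving branched cover of degree $d\geq2$, and let $P$ be the union of the forward orbits of its critical values. When $P$ is finite, $f$ is a {\it Thurston map}. Two Thurston maps are {\it equivalent} if they are conjugate up to isotopy relative to these finite sets. We assume throughout that $p=|P|\geq4$ and that the orbifold of $f$ is hyperbolic, that is, not of type $(2,2,2,2)$. By Thurston's theorem, such a map is equivalent to a rational map exactly when no multicurve obstructs it \cite{DH}. We call it {\it rational} or {\it obstructed} accordingly.

Hubbard's twisted rabbit problem asks for the class of $D^mf$, where $f$ is the rabbit polynomial and $D$ is a certain Dehn twist. Bartholdi--Nekrashevych solved it by lifting mapping classes through $f$ \cite{BN}. Mukundan--Winarski solved its analogue in each degree $d$ \cite{MW}. Their reduction formulae remove one $d^2$-adic digit of $m$ at a time, and so reach a base case after $O(\log|m|)$ steps.

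For general Thurston maps, rationality is decidable by work of Bonnot--Braverman--Yampolsky \cite{BBY}, and equivalence is decidable by work of Bartholdi--Dudko \cite{BD} and Rafi--Selinger--Yampolsky \cite{RSY}. These results do not bound the running time. Finding an efficient algorithm has remained open, even for the twists of a fixed rational map with four post-critical points; see the introductions of \cite{BLMW,FPP}.

\p{The twisting problem for rational maps} Let $G=\PMod(S^2,P)$. The {\it twists} of $f$ are the elements of $\Tw=\{gfg'\mid g,g'\in G\}$, taken up to isotopy. Place one point of $P$ at infinity and the others on a line. We write mapping classes as words $\Delta_1^{m_1}\cdots\Delta_s^{m_s}$, where each $\Delta_i$ is the half twist about a string of consecutive finite points. The {\it size} of this word is $\sum\log_2(|m_i|+1)$. The size is at most the word length, and $D^m$ has size $O(\log|m|)$. The problem is to recognize $gf$ in time polynomial in the size of $g$.

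\p{The maps} Let $Y$ be the complement of finitely many open disks that have disjoint closures and contain all critical values of $f$. We say that $f$ {\it covers a pillowcase} if, for some such $Y$, there is a component $\widetilde Y$ of $f^{-1}(Y)$ of degree at least $2$ with two properties: each circle of $\partial\widetilde Y$ maps with degree $1$ or $2$, and those of degree $2$ lie over at most four circles of $\partial Y$. Twisting does not affect this condition.

\begin{theorem}\label{thm:main}
Suppose that $p=4$, or that $f$ does not cover a pillowcase. Then there are a finite set $\mathcal R$ of rational twists, a constant $C$, and a polynomial-time algorithm with the following property. Given a word of size $n\geq2$ for $g\in G$, the algorithm decides whether $gf$ is rational. If so, it returns $r\in\mathcal R$ and a word of size at most $n^C$ for an element $k\in G$ with $k(gf)k^{-1}=r$.
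\end{theorem}

When $p=4$ we can also treat the obstructed twists. A curve then has a slope $a/b$ in lowest terms, and its {\it height} is $\max\{|a|,|b|\}$.

\begin{theorem}\label{thm:four}
Suppose that $p=4$, and let $g$ have size $n\geq2$. If $gf$ is rational, the conjugator $k$ above has size at most $Cn^2$. Otherwise $gf$ has an obstruction of height at most $e^{Cn^2}$, which can be found in polynomial time. Whether two twists of $f$ are equivalent can be decided in polynomial time.
\end{theorem}

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:main} applies if $f$ has exactly two critical points and $d\geq3$. It also applies if at most one critical point of $f$ has even local degree. In these cases, and whenever $p=4$, Hubbard's question of which rational map, if any, is equivalent to $D^mf$ can be answered in time polynomial in the number of digits of $m$.
\end{corollary}

These results have three limitations. The algorithm uses finite tables that depend on $f$, and we do not claim a running time that is uniform in $f$. For $p\geq5$ it detects obstructed twists without producing an obstruction. Finally, we do not treat maps with $p\geq5$ that cover a pillowcase, and every quadratic map covers one.

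\p{Example} For $d\geq3$, the formal mating of any two post-critically finite polynomials $z^d+c$ is bicritical, so Corollary~\ref{cor:main} applies to its twists. The mating of the degree-$d$ rabbit with its complex conjugate has six post-critical points and is itself obstructed. Thus the families that we treat do contain obstructed maps.

\p{Methods} As in \cite{BN,MW}, we use reduction formulae to reach finitely many base cases. The formulae in Section~\ref{sec:reduction} come from dividing exponents with remainder, as in \cite{MW}. In general they need not shorten a word, so we steer them along an orbit in Teichm\"uller space. The difficulty is to bound the distance that this orbit has to travel.

The key lemma of \cite{MW} detects when the two ends of a lifted arc lie in different sheets. In Section~\ref{sec:curves} we bound how often two lifted curves can pass over a crossing in different sheets. In Sections~\ref{sec:differentials} and~\ref{sec:distance} we turn this bound into contraction. The monotonicity of intersections under lifting was exploited by Pilgrim--Tan \cite{PT}, and our limits of quadratic differentials follow Hubbard--Schleicher--Shishikura \cite{HSS}. Bartholdi--Dudko--Pilgrim predicted that contraction can fail only on long annuli and on pieces mapped by homeomorphisms or by quotients of torus maps. They singled out these pieces as a main difficulty when $p>4$ \cite[Section 1.3]{BDP}. Our hypothesis excludes the last kind of piece, and we handle the other two cases.

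\p{Other twisting problems} Particular twisting problems are solved in \cite{BN,BLMW,KL,LW,Lodge,MW}. There are lifting algorithms for topological polynomials \cite{BLMW} and for critically fixed maps \cite{HP}. Reduction formulae terminate quickly when lifting contracts the word metric, as it does for hyperbolic polynomials \cite{Nek}. Parry--Pilgrim characterize this contraction \cite{PP}, and it fails as soon as one twist is obstructed. For $p=4$ a weaker contraction, at a given rational map, is proved in \cite{BDP}.

The closest quantitative result is due to Floyd--Parry--Pilgrim \cite{FPP}, for maps with $p=4$ whose critical points are all simple. In our normalization, their bound on the logarithm of the height of an obstruction is exponential in $n$, and their quadratic examples show that this logarithm can have order $n^2$. Theorem~\ref{thm:four} closes this gap.

\section{Teichm\"uller space and pillowcases}
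The letter $C$ denotes constants that depend only on $f$ and on other fixed choices. Its value may change from line to line.

\subsection{Pullback}
Let $\B_D$ be the set of isotopy classes of orientation-preserving branched covers $(S^2,P)\to(S^2,P)$ of degree $D$ with critical values in $P$. There are finitely many covers of $S^2\setminus P$ of degree $D$, so $\B_D$ is a finite union of orbits $b_iG$. The right action of $G$ is free, since a deck transformation that fixes $P$ pointwise is trivial.

Let $\T$ be the Teichm\"uller space of $(S^2,P)$, with the Teichm\"uller metric and a base point $x_0$. We write $xF$ for the pullback of $x\in\T$ by $F$, and $\ell_x$ and $\Ext_x$ for hyperbolic and extremal length. For essential curves $\gamma,\gamma'$, let $A^F_{\gamma'\gamma}$ be the sum of the reciprocal degrees of the components of $F^{-1}(\gamma)$ isotopic to $\gamma'$. We use the following known facts.
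\begin{enumerate}
\item[(T1)] The map $x\mapsto xF$ is holomorphic and $1$-Lipschitz. Its coderivative is the push-forward $F_*$ of integrable quadratic differentials. A twist $h$ is rational if and only if it has a fixed point $x_h\in\T$, and then every orbit converges to $x_h$. Equivalently, $A^h$ has spectral radius less than $1$ on each $h$-stable multicurve. The coderivative of $h^2$ always has norm less than $1$ \cite{DH}.
\item[(T2)] For $F\in\B_D$ and $L<\log(1+\sqrt2)$, it follows from \cite[Theorem 7.1]{DH} that
$$\frac1{\ell_{xF}(\gamma')}\leq\sum_{\ell_x(\gamma)<L}\frac{A^F_{\gamma'\gamma}}{\ell_x(\gamma)}+\frac{C_D}{L}.$$
\item[(T3)] Between $x$ and $y$, hyperbolic and extremal lengths change by a factor of at most $e^{2\dist(x,y)}$. We have $\Ext_x(\gamma)\geq\ell_x(\gamma)/\pi$, and $i(\F,\F')^2\leq\Ext_x(\F)\Ext_x(\F')$ for measured foliations. The function $\frac12\log\Ext_x(\F)$ is $C^1$. Up to sign, its differential is the quadratic differential of norm $1$ whose vertical foliation is proportional to $\F$; see \cite{GM}.
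\end{enumerate}

\begin{lemma}\label{lem:progress}
For each $R>0$ there is $N$ such that, for all rational $h\in\Tw$ and all $x\in\T$,
$$\dist(xh^N,x_h)\leq\max\{\dist(x,x_h)-R,\,1\}.$$
\end{lemma}
\begin{proof}
The rational twists form finitely many $G$-conjugacy classes, by Thurston rigidity \cite{census}. So there is one $N$ such that each $h^N$ sends the ball of radius $R+1$ about $x_h$ into the ball of radius $1$. If $x$ is outside the larger ball, apply this to the point where the geodesic from $x_h$ to $x$ leaves it, and use (T1).
\end{proof}

The next lemma is the argument of \cite[Section 8]{DH}, with its dependence on $n$ recorded. Let $w(x)=\max_\gamma1/\ell_x(\gamma)$.

\begin{lemma}\label{lem:depth}
Let $h\in\Tw$ be rational and let $n\geq\max\{2,\dist(x_0,x_0h)\}$. Then $w(x_0h^j)\leq e^{Cn}$ for all $j$. Consequently $x_0h^j$ is within $Cn$ of the orbit $x_0G$.
\end{lemma}
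\begin{proof}
Only finitely many matrices arise from stable multicurves of rational twists. Choose $N$ so that their $N$th powers have sup norm at most $1/2$. Put $x=x_0h^j$ and $B=de^{2Nn}$. At most $p-3$ geodesics on $x$ are shorter than $1/2$. Hence there is $L\in[B^{-p}/2,1/2]$ such that no simple geodesic has length in $[L/B,L)$.

Let $\Gamma$ consist of the simple geodesics shorter than $L$. An essential lift of $\gamma\in\Gamma$ has length at most $de^{2n}\ell_x(\gamma)<L$ on $x$, so $\Gamma$ is stable. If $w(x)>2B^{p+2}$, the shortest curve on $xh^N$ belongs to $\Gamma$, by (T3). Then (T2) gives $w(xh^N)\leq w(x)/2+CB^p$. Since $w$ grows by a factor of at most $B$ during any $N$ steps, the first claim follows by induction. For the second, lengthen the short curves to reach a fixed compact part of $\T/G$. This takes distance $O(1+\log^+w(x))$.
\end{proof}

\subsection{Maps that do not cover a pillowcase}
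\begin{lemma}\label{lem:examples}
If $f$ is bicritical with $d\geq3$, or has at most one critical point of even local degree, then $f$ does not cover a pillowcase.
\end{lemma}
\begin{proof}
Let $f$ be bicritical. If its critical values lie in one complementary disk of $Y$, every component of $f^{-1}(Y)$ has degree $1$. Otherwise $f^{-1}(Y)$ is connected and has a boundary circle of degree $d\geq3$.

Now suppose that some $f$ covers a pillowcase. By the Riemann--Hurwitz formula, $\widetilde Y$ has at least two boundary circles of degree $2$. They bound disjoint disks in the complement of $\widetilde Y$. Cap off either disk with a double cover of a disk. The result is a branched cover of spheres, whose total critical multiplicity is even. The cap contributes $1$, so each of the two disks contains a critical point of $f$ of even local degree.
\end{proof}

\section{Reduction Formulae}\label{sec:reduction}
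We need to lift both words and points of $\T$ in polynomial time.

\p{Lifting words} If $g$ has a word of size $n$, then $\dist(x_0,x_0g)\leq Cn$. Conversely, given any word for $g$, one can in polynomial time decide whether $g$ is trivial and compute a word for $g$ of size at most $C(1+\dist(x_0,x_0g))$. Indeed, the curve diagram of a word is computed in polynomial time in \cite{Dyn}. Dynnikov--Wiest \cite{DW} recover from the diagram a word whose size is comparable to the least possible one, and they compare this size with Teichm\"uller distance. (To pass from braids to the sphere, first multiply by a central element so that the exponent sum is bounded.) We call this procedure {\it shortening}.

\begin{lemma}\label{lem:reduction}
Fix $D$. Given a word $v$ of size $n$ and a representative $b_i\in\B_D$, one can compute in polynomial time an index $i'$ and a word $v'$ of size at most $Cn$, representing an element of $G$, such that $vb_i=b_{i'}v'$.
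\end{lemma}
\begin{proof}
Let $K=2\cdot D!$. The square of a generator $\Delta$ is a Dehn twist, so $\Delta^Kb_i=b_i\tau$ for a multitwist $\tau$. For $0\leq\ell<K$, tabulate the relations $\Delta^\ell b_i=b_{i'}u$ with $u\in G$. Then
$$\Delta^{Kk+\ell}\,b_i=b_{i'}\,u\,\tau^k.$$
Every Dehn twist is conjugate to the square of a generator, so $\tau^k$ has size $O(\log(|k|+2))$. Apply this formula to the syllables of $v$ from right to left.
\end{proof}

\p{A net in Teichm\"uller space} Let $\overline\M$ be the Deligne--Mumford compactification of $\M=\T/G$. Choose finitely many polydisk charts $(t,s)\in\D^k\times\D^{p-3-k}$ in which the boundary is $\{t_1\cdots t_k=0\}$, so that the smaller polydisks $\{|t_i|<e^{-2\pi},\ |s_i|<1/2\}$ cover $\overline\M$. With $t_i=\exp(2\pi\sqrt{-1}z_i)$, each chart lifts to a holomorphic map $\Phi:\HH^k\times\D^{p-3-k}\to\T$. For $e\in\N^k$, set
$$\Phi[e]=\Phi(\sqrt{-1}\,2^{e_1},\dots,\sqrt{-1}\,2^{e_k},0).$$
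A {\it net point} is a point $\Phi[e]g$ with $g\in G$. We store $e$ in unary. The Teichm\"uller metric is the Kobayashi metric, so $\Phi$ is $1$-Lipschitz. Hence there is a constant $E$ such that $\Phi(z,s)$ is within $E$ of $\Phi[e]$ whenever
\begin{equation}\label{eq:box}
|\mathrm{Re}\,z_i|\leq1,\qquad 2^{e_i-2}\leq\mathrm{Im}\,z_i\leq2^{e_i+2},\qquad|s_i|\leq1/2.
\end{equation}
In particular, every point of $\T$ is within $E$ of a net point. The error in the next lemma is this same $E$, whatever the degree.

\begin{lemma}\label{lem:net}
Fix $b\in\B_D$ and a chart $\Phi$. Given $e$, one can compute in polynomial time a net point $\Phi'[e']g$ within $E$ of $\Phi[e]b$. Here $g$ ranges over a finite set and $\max e'\leq\max e+C$.
\end{lemma}
\begin{proof}
Since $(\N\cup\{\infty\})^k$ is compact, it suffices to give a formula near each of its points. Fix such a point, let $J$ index its infinite coordinates, and freeze the other coordinates. Then $\Psi(z)=\Phi(z,0)b$ is a holomorphic map $\HH^J\to\T$. A finite index subgroup of $G$ lifts through $b$. So for some $K$, the map $\Psi$ descends to a map $(\D^*)^J\to\M$ in the coordinates $\exp(2\pi\sqrt{-1}z_j/K)$.

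Each cross-ratio of four marked points omits $0,1,\infty$, and therefore extends to a holomorphic map $\D^J\to\Ch$ \cite{Kiernan}. The cross-ratios embed $\overline\M$ in a product of spheres \cite{GHP}, so we obtain a holomorphic map $\D^J\to\overline\M$. The image of $0$ lies in the smaller polydisk of some chart $\Phi'$. Near $0$, each coordinate $t_i'$ vanishes only on coordinate hyperplanes, so it is a monomial times a unit. Thus, as all $\mathrm{Im}\,z_j\to\infty$,
$$\Psi(z)=\Phi'(z',s')g,\qquad z_i'=\sum_{j\in J}a_{ij}z_j+c_i+o(1),$$
where $g$ is fixed, the $a_{ij}$ are nonnegative rationals, and $|s'_i|<1/2$. By changing $g$ we may assume that $|\mathrm{Re}\,c_i|\leq1/2$. Let $e_i'$ be the integer part of $\log_2\sum_ja_{ij}2^{e_j}$, or of $\log_2\mathrm{Im}\,c_i$ if this sum is zero. Then \eqref{eq:box} holds for $(z',s',e')$ once the $e_j$ with $j\in J$ are large.
\end{proof}

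\section{Lifting pairs of curves}\label{sec:curves}
\p{Towers} A {\it tower of complexity $p$} consists of compact connected planar surfaces $\Sigma_0,\dots,\Sigma_T$, each with at most $p$ boundary circles, together with compact connected subsurfaces $\widetilde\Sigma_j\subset\Sigma_{j+1}$ and finite covers $\widetilde\Sigma_j\to\Sigma_j$. {\it Step $j$} is the passage from level $j$ to level $j+1$.

A {\it thread} is a sequence of simple closed curves, or of properly embedded arcs, $\alpha_j\subset\Sigma_j$, with lifts $\widetilde\alpha_j\subset\widetilde\Sigma_j$ that map homeomorphically onto $\alpha_j$ and are isotopic to $\alpha_{j+1}$. For arcs we require that the circles of $\partial\widetilde\Sigma_j$ on which $\widetilde\alpha_j$ ends lie in $\partial\Sigma_{j+1}$ and map with degree $1$. Isotopies may slide endpoints along the boundary. Since isotopies lift, $i(\alpha_j,\beta_j)$ is non-increasing for any two threads.

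\begin{theorem}\label{thm:drops}
Let $\alpha,\beta$ be threads in a tower of complexity $p$, with $i(\alpha_0,\beta_0)\leq N$. Then $i(\alpha_j,\beta_j)$ drops at no more than $C\log^C(N+2)$ steps, where $C$ depends only on $p$.
\end{theorem}

We first record a fact about graphs. Let $\Gamma$ be a connected based graph embedded in a planar surface $\Sigma$, and let $\Pi(\Gamma)$ be the image of $\pi_1(\Gamma)$ in $\pi_1(\Sigma)$. This is the fundamental group of the subsurface filled by $\Gamma$. Its rank equals the rank of its image in $H_1(\Sigma)$, and so is less than $p$. It follows that $\Pi(\Gamma)\subset\Pi(\Gamma')$ implies the same inequality of ranks. If $\Gamma\subset\Gamma'$ and the ranks are equal, then the filled subsurfaces differ by collars, and the groups are equal.

\begin{proof}
Let $\Lambda_p(N)$ be the largest possible number of drops. We induct on $p$. For $p\leq3$ all intersection numbers are at most $2$, so let $p\geq4$.

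\p{Good points} Put $\alpha_0,\beta_0$ in minimal position. Obtain $\alpha_{j+1},\beta_{j+1}$ from the lifts by removing innermost bigons and half-bigons \cite[Section 1.2]{primer}, moving only $\alpha$. The sets $I_j=\alpha_j\cap\beta_j$ are then identified with a decreasing sequence of subsets of $I_0$, compatibly with their orders along $\alpha$ and $\beta$.

Let $m=\lceil\log_2(N+2)\rceil$. The levels divide into $O(m^2)$ intervals, on each of which $|I_j|$ varies by a factor of at most $1+1/(100m)$. We treat one interval and rename it $[0,T]$. Call the points of $I_T$ {\it good} and the other points of $I_0$ {\it bad}. If there are $g$ good points, there are at most $g/(100m)$ bad ones, so we may assume $g\geq100m$. A subarc of $\alpha$ or $\beta$ with good endpoints makes sense at every level.

\p{An increasing sequence of graphs} Orient $\alpha$ and $\beta$, and choose starting points on them if they are closed. Let $\mathcal D_r$ be the partition of the good points into a single block. Obtain $\mathcal D_l$ from $\mathcal D_{l+1}$ by halving each block as evenly as possible, in the order along $\alpha$. Choose $r\leq m$ so that the blocks of $\mathcal D_1$ have between $3$ and $6$ points.

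Call a good point $x$ a {\it candidate} if at least two points of its $\mathcal D_1$-block follow it along $\beta$. There are at least $g/3$ candidates. For a candidate $x$ and $l\leq r$, let $a_l$ be the subarc of $\alpha$ spanned by the $\mathcal D_l$-block of $x$. Let $b_l$ be the subarc of $\beta$ that runs from $x$ to the second subsequent point of that block. Put $a_{r+1}=\alpha$. The arcs $a_l$ increase and the arcs $b_l$ decrease.

A bad point lies on $a_1$ for at most $6$ candidates. For each $l$, it lies in $a_{l+1}\cap b_l$ for at most $4$ candidates, since $x$ must belong to one of two $\mathcal D_l$-blocks and be one of the last two points of that block before it along $\beta$. As $(6+4r)g/(100m)<g/3$, we can fix $x$ so that
\begin{equation}\label{eq:good}
\text{no bad point lies on $a_1$ or in any $a_{l+1}\cap b_l$.}
\end{equation}
In particular $a_l\cap b_l$ has exactly three points. Let $\Theta_l$ be the union of $b_l$ and the subarc of $a_l$ spanned by these points.

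At no level does $\Theta_l$ lie in a disk or a boundary-parallel annulus. A disk is excluded by minimal position. For an annulus, make the boundary circles cusps and lift to the upper half-plane, so that the annulus corresponds to $z\mapsto z+1$. One lift of $\alpha$ would cross three integer translates of a lift of $\beta$. But simple geodesics lift to vertical lines or to semicircles of diameter at most $1$, so this is impossible.

Let $a'_1=a_1$ and $a'_{r+1}=\alpha$. For $1\leq l<r$, let $a'_{l+1}$ be the subarc of $a_{l+1}$ spanned by $a_{l+1}\cap b_l$. Set
$$A_l=a_1'\cup\dots\cup a_l',\qquad\Gamma^l=\beta\cup A_l,$$
and add to $\Gamma^{r+1}$ any boundary circles on which $\alpha$ or $\beta$ ends. For $l\leq r$, the arc $A_l$ has good endpoints and $\Theta_l\subset\Gamma^l$. Let $\Pi^l_j$ be the group $\Pi(\Gamma^l)$ at level $j$, based at $x$.

\p{Quiet steps} Step $j$ {\it splits} $\Gamma^l$ if this graph has no homeomorphic lift through the point of $\widetilde\alpha_j\cap\widetilde\beta_j$ over $x$. Otherwise lifting defines a homomorphism $\phi:\Pi^l_j\to\pi_1(\Sigma_{j+1})$. Its image contains $\Pi^l_{j+1}$, because removing a bigon or half-bigon is a homotopy relative to the remaining crossings. Step $j$ is {\it $l$-quiet} if it does not split $\Gamma^l$ and $\phi$ is injective. We make four claims.
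\begin{enumerate}
\item[(a)] At an $l$-quiet step no crossing on $A_l$ is lost, and $\Pi^l_{j+1}=\phi(\Pi^l_j)$.
\item[(b)] If at most $S$ steps in an interval split $\Gamma^l$, then at most $(S+1)p$ steps in it are not $l$-quiet.
\item[(c)] If step $j$ is $l$-quiet and $\Pi_j^{l'}=\Pi_j^l$ with $l'>l$, then it is $l'$-quiet and $\Pi_{j+1}^{l'}=\Pi_{j+1}^l$.
\item[(d)] In an interval of $l$-quiet steps with $l\leq r$, at most $C\Lambda_{p-1}(N)+3$ steps split $\Gamma^{l+1}$.
\end{enumerate}

For (a), the $\alpha$-side of a removed bigon or half-bigon contains no good point. So it lies in $A_l$ or misses $A_l$. The first one whose side lies in $A_l$ is bounded by a loop in the lift of $\Gamma^l$. The projection of this loop is nontrivial by minimal position at level $j$, which contradicts injectivity. Hence $\Gamma^l$ at level $j+1$ is exactly the lift of $\Gamma^l$ at level $j$.

For (b), the rank of $\Pi_j^l$ does not increase at a step that does not split $\Gamma^l$. It decreases if $\phi$ is not injective, since free groups of finite rank are Hopfian. Claim (c) follows from the lifting criterion and (a).

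\p{Cutting the tower} We prove (d). Let $Q_j$ be a thin regular neighborhood of $\Theta_l$ at level $j$. By (a) we may take $Q_{j+1}$ to be the lift of $Q_j$. Fix one of its three boundary circles $\omega_j$, and let $R_j$ be the adjacent component of $\Sigma_j\setminus\operatorname{int}Q_j$. Since $\Theta_l$ lies in no disk or boundary-parallel annulus, $R_j$ has at most $p-1$ boundary circles. The component of the preimage of $R_j$ that contains $\omega_{j+1}$ lies in $R_{j+1}$. So the $R_j$ form a tower of complexity $p-1$.

Removing $\operatorname{int}Q_j$ cuts $a'_{l+1}$ and $\beta$ into properly embedded arcs, which we call {\it pieces}. Each piece in $R_j$ has an end on $\omega_j$. By (a) and \eqref{eq:good}, every such end lifts to $\omega_{j+1}$. By the same two facts, the removals that move $a'_{l+1}$ take place away from $\Theta_l$. So the pieces are threads in our three towers. Isotopic pieces have isotopic lifts, because $\omega_{j+1}\to\omega_j$ has degree $1$. The pieces of each curve are disjoint, so they fall into boundedly many isotopy classes. Hence there are at most $C\Lambda_{p-1}(N)$ steps at which the intersection number of some pair of pieces drops. There are also at most three steps at which two ends of $\alpha$ or $\beta$ on a common circle lift to different circles.

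Suppose that some other step $j$ splits $\Gamma^{l+1}$. Then $\widetilde\alpha_j$ and $\widetilde\beta_j$ pass in different sheets over a crossing $y$ of two pieces $u,v\subset R_j$. Put $u,v$ in minimal position in $R_j$. Since $\alpha_j,\beta_j$ are in minimal position, this only requires removing half-bigons along $\omega_j$. Such a half-bigon lifts along $\omega_{j+1}$, so the lifts of $u$ and $v$ meet over its corner. Therefore $y$ is not removed, and $i(u,v)$ drops at step $j$. This contradiction proves (d).

\p{Counting} Let $S$ be the bound in (d). Consider intervals of $l$-quiet steps, for any $l$, on which $\Pi^l_j$ has rank at least $\rho$. Let $B(\rho)$ be the largest number of steps in such an interval that are not $(r+1)$-quiet. Then $B(p)=0$.

In such an interval, let $\lambda(j)$ be the largest index with $\Pi_j^{\lambda(j)}=\Pi_j^l$. By (c), step $j$ is $\lambda(j)$-quiet and $\lambda$ is non-decreasing. So there are at most $r+1$ subintervals on which $\lambda$ is constant. In one with $\lambda\leq r$, claims (d) and (b) show that at most $(S+1)p$ steps are not $(\lambda+1)$-quiet. The remaining steps form intervals of $(\lambda+1)$-quiet steps on which $\Pi_j^{\lambda+1}$ has rank at least $\rho+1$. Thus
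$$B(\rho)\leq(r+1)\big((S+1)p+1\big)\big(B(\rho+1)+1\big).$$
By \eqref{eq:good}, no step splits $\Gamma^1$, so all but $p$ steps are $1$-quiet. No drop occurs at an $(r+1)$-quiet step. Summing over the $O(m^2)$ original intervals gives
$$\Lambda_p(N)\leq Cm^2\big(m(\Lambda_{p-1}(N)+1)\big)^p,$$
which completes the induction.
\end{proof}

\p{Levy chains} A {\it Levy chain} for $h$ is a sequence of essential curves $\alpha_0,\dots,\alpha_W$ in which each $\alpha_{j+1}$ is isotopic to a component of $h^{-1}(\alpha_j)$ of degree $1$. The next bound does not involve the lengths of the curves at $x_h$.

\begin{proposition}\label{prop:chain}
Let $h\in\Tw$ be rational. If a Levy chain satisfies $i(\alpha_0,\alpha_k)\leq N$ for all $k\leq p^2$, then $W\leq C\log^C(N+2)$.
\end{proposition}
\begin{proof}
By the Schwarz lemma, a lift of degree $1$ is strictly shorter than the original curve in the hyperbolic metric of $x_h$. In particular the $\alpha_j$ are distinct.

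Removing smaller and smaller disks about $P$ turns the iteration of $h$ into a tower. Apply Theorem~\ref{thm:drops} to the threads $(\alpha_j)$ and $(\alpha_{j+k})$ for each $k\leq p^2$. If $W$ exceeds the stated bound with $C$ large, there is an interval of any prescribed bounded length on which all the numbers $i(\alpha_j,\alpha_{j+k})$ are independent of $j$. At most $p-3$ distinct curves are disjoint, so $i(\alpha_j,\alpha_{j+s})>0$ there for some $s\leq p-3$. Let $\beta_a=\alpha_{j_0+as}$, where $j_0$ begins the interval.

For $1\leq b\leq p$, let $Y(a,b)$ be the connected subsurface filled by the geodesics $\beta_a,\dots,\beta_{a+b}$. Their lifts under $h^s$ have the same intersection numbers as they do, so every crossing lifts to a crossing. Hence $Y(a,b)$ has a homeomorphic lift, and $Y(a+1,b)$ is obtained from this lift by filling in disks. The rank of $Y(a,b)$ is therefore non-increasing in $a$. It is also non-decreasing in $b$, and less than $p$.

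Choose $a\leq p^2$ so that $Y(a,b)$ and $Y(a+1,b)$ have equal rank for all $b\leq p$. Then choose $b<p$ so that $Y(a,b)$ and $Y(a,b+1)$ have equal rank. Both $Y(a,b)$ and $Y(a+1,b)$ lie in $Y(a,b+1)$, so all three are isotopic. Thus $Y(a,b)$ is isotopic to its own homeomorphic lift. It contains crossing curves, so it has a shortest non-peripheral simple geodesic. The lift of that geodesic gives a shorter one, a contradiction.
\end{proof}

\section{Quadratic differentials}\label{sec:differentials}
A {\it differential} is a quadratic differential that is holomorphic except for at most simple poles at the marked points. Its norm is its area. If it is nonzero, it has four more poles than zeros. Fix a small Margulis constant, and let $\kappa(q)$ be the $q$-area of the thick part of the hyperbolic surface.

Consider a sequence of differentials $q_\nu$ of norm at most $1$ on marked spheres. After any M\"obius normalization, a subsequence of the marked sets converges, and $q_\nu$ converges off the limit set to a differential. The thick parts are accounted for by finitely many normalizations. So $\kappa(q_\nu)\to0$ if and only if all such limits vanish; compare \cite{HSS}. We pass to subsequences without comment.

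\begin{lemma}\label{lem:limit}
Let $F_\nu:(\Ch,P'_\nu)\to(\Ch,P_\nu)$ be rational maps of arbitrary degrees with critical values in $P_\nu$, where $|P_\nu|=|P'_\nu|=p$. Let $q_\nu$ be differentials on $(\Ch,P'_\nu)$ with $\|q_\nu\|\leq1$ and $\|q_\nu\|-\|(F_\nu)_*q_\nu\|\to0$. Suppose that $P_\nu\to P_\infty$, that $q_\nu\to q\neq0$, that $(F_\nu)_*q_\nu\to\psi$, and that $F_\nu$ converges on some disk to a nonconstant map $F$. Then $F$ is rational, $F^*\psi=cq$ for some $c\geq1$, and $F_\nu\to F$ locally uniformly off $F^{-1}(P_\infty)$.
\end{lemma}
\begin{proof}
On a small disk $V\subset\Omega=\Ch\setminus P_\infty$ there are inverse branches $\varphi_\nu$ of $F_\nu$ that converge to an inverse branch $\varphi$ of $F$. Since the cancellation in the push-forward tends to zero, $|\psi|=|\varphi^*q|+|\psi-\varphi^*q|$ on $V$. The meromorphic function $\varphi^*q/\psi$ thus takes values in $[0,1]$, and is a nonzero constant $1/c$.

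The $\varphi_\nu$ continue to an exhaustion of the universal cover $\pi:\widetilde\Omega\to\Omega$, and they omit $P'_\nu$. These sets have at least four limit points because $q\neq0$. By Montel's theorem, the $\varphi_\nu$ converge to a locally injective map $\varphi:\widetilde\Omega\to\Ch$ with $c\varphi^*q=\pi^*\psi$.

Suppose that $\varphi(a)=\varphi(b)$. Then $\varphi_\nu(a)=\varphi_\nu(b_\nu)$ for some $b_\nu\to b$. Applying $F_\nu$ gives $\pi(a)=\pi(b_\nu)$. So $b_\nu=b$ for large $\nu$, and the inverse branches at $a$ and $b$ coincide. Hence $\varphi$ descends to an injective map on a connected cover of $\Omega$. Each sheet contributes area $\|\psi\|/c$ to $q$, so this cover is finite. The injective map extends over the punctures to an isomorphism with $\Ch$, and $F=\pi\varphi^{-1}$ is rational. The convergence of $F_\nu$ follows from that of $\varphi_\nu$.
\end{proof}

\begin{proposition}\label{prop:thick}
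Suppose that $f$ does not cover a pillowcase. For each $\eta>0$ there are $\eps>0$ and $C$ with the following property. Let $h\in\Tw$ be rational, let $n\geq\max\{2,\dist(x,xh)\}$, and let $T\geq n^C$. If $q$ is a differential of norm $1$ on $xh^T$ and $\|h^T_*q\|\geq1-\eps$, then $\kappa(q)<\eta$.
\end{proposition}
\begin{proof}
We claim that the following holds for small $\eps$ and all $W\geq1$. If $T\geq p(W+1)$, $\kappa(q)\geq\eta$ and $\|h^T_*q\|\geq1-\eps$, then for some $k$ there is a Levy chain $\alpha_0,\dots,\alpha_W$ with $\Ext_{xh^{k+j}}(\alpha_j)\leq1$ for all $j$. By (T3), such a chain has $i(\alpha_0,\alpha_j)\leq e^{jn}$. So the claim and Proposition~\ref{prop:chain} give the result.

Take a sequence of counterexamples to the claim with $\eps\to0$, and suppress its index. Realize $xh^k$ as a marked sphere, called level $k$. Let $F_{l,k}$ be the rational map from level $l$ to level $k\leq l$, and push the differential forward to all levels. Start with $l=T$, normalized so that the differentials there converge to some $q_\infty\neq0$.

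\p{Univalent levels} Choose finitely many disjoint closed round disks such that, after any $p$ of them are discarded, the rest carry more than half the area of $q_\infty$. Call a level $k\leq l$ {\it univalent} if $F_{l,k}$ is injective on the union of all but at most $p$ of these disks. The univalent levels form an interval ending at $l$.

Given any sequence of univalent levels $k$, normalize them so that $F_{l,k}$ converges to a univalent map on one disk. By Lemma~\ref{lem:limit} the limit $F$ is rational, and $q_\infty$ is a pullback by $F$. So a set on which $F$ is injective has area at most $\|q_\infty\|/\deg F$. By Hurwitz's theorem, $F$ is injective on a set that carries more than half the area. Hence $\deg F=1$, and we may normalize so that $F$ is the identity.

\p{Passing to the next level} Now let $k$ be the lowest univalent level, and suppose that $k>0$. The maps $F_{k,k-1}$ have degree $d$. After normalizing level $k-1$, they converge off a finite set to a nonconstant rational map $R$ \cite[Lemma 2.1]{DF}. By Lemma~\ref{lem:limit}, we have $F_{l,k-1}\to R$ off at most $p\deg R$ points, and $R^*\psi=cq_\infty$, where $\psi\neq0$ is the limit differential at level $k-1$. If $\deg R=1$, level $k-1$ would eventually be univalent. So $\deg R\geq2$.

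Suppose that $q_\infty$ has no zeros. Then $\psi$ has no zeros and four poles, and $R$ is branched only over these poles, with local degrees at most $2$. Let $Y$ be the complement of small disks about the limits of the marked points at level $k-1$. The component of $F_{k,k-1}^{-1}(Y)$ that approximates $R^{-1}(Y)$ shows that $f$ covers a pillowcase, contrary to hypothesis.

So $q_\infty$ has zeros. Counted with multiplicity, it has at least $\deg R$ times as many as $\psi$, so $\psi$ has fewer. We now repeat the construction with $k-1$ and $\psi$ in place of $l$ and $q_\infty$. There were at most $p-4$ zeros at the start. The levels $0,\dots,T$ are thus divided into at most $p-3$ intervals of univalent levels. One of them, $[k,l]$, has at least $W+2$ levels.

\p{Finding the chain} Normalize so that $F_{l,l-1}$ and $F_{l,k}$ converge to the identity. Then so does $F_{l-1,k}$, off a finite set. Suppose that the marked points at level $l-1$ had $p$ distinct limits. The inverse of $F_{l,l-1}$ would have a single-valued branch outside $p$ small disks. Each disk contains only one marked point, so this branch would extend to the sphere, which is impossible since $d\geq2$.

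So two marked points at level $l-1$ have the same limit $a$. There are at least three other limits, because the limit differential is nonzero. A fixed small round annulus of modulus $1$ about $a$ is therefore essential. Eventually $F_{l-1,k}$ maps it injectively into the complement of the marked set. Its images at the levels $k,\dots,l-1$ are embedded annuli of modulus $1$. They are essential, since inessential curves have only inessential lifts. Their cores form the required Levy chain, a contradiction.
\end{proof}

Let $|\alpha|_q$ be the infimum of the $q$-lengths of curves isotopic to $\alpha$.

\begin{lemma}\label{lem:thin}
The following hold for differentials $q$ of norm $1$.
\begin{enumerate}
\item[(a)] For each $\theta>0$ there is $\mu\geq1$ such that, if $\Ext(\alpha)\leq1/\mu$ and $|\alpha|_q^2\geq\theta\Ext(\alpha)$, then $\alpha$ is the core of a flat cylinder of modulus at least $1$.
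\item[(b)] If $\kappa(q)$ is small enough, $q$ has a flat cylinder of modulus at least $2$ and area at least $1/(4p)$.
\item[(c)] Given $\theta,\mu>0$, if $\kappa(q)$ is small enough, then $|\alpha|_q^2<\theta\Ext(\alpha)$ whenever $1/\mu\leq\Ext(\alpha)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
On an annulus $\{0<\mathrm{Im}\,z<m\}/\mathbb Z$, write $q=\phi(z)\,dz^2$, and let $a$ be the constant Fourier coefficient of $\phi$. Since $\|q\|=1$, we have $|\phi-a|\leq Ce^{-2\pi s}$ at distance $s\geq1$ from the boundary. Suppose that $m\to\infty$ and $|a|m$ is bounded below. On the middle third of the annulus, the natural coordinate of $q/a$ is then $z+o(1)$. So this third contains a flat cylinder of modulus $(\frac13-o(1))m$ and area $(\frac13-o(1))|a|m$.

In (a), take $m=1/\Ext(\alpha)$. The middle circle has length at least $\sqrt{\theta/m}$, so $|a|m\geq\theta/2$ for large $m$.

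For (b) and (c), consider a sequence with $\kappa(q)\to0$. All its limits vanish. Since the poles are simple, the area in the cusps also tends to zero. So the area concentrates in the at most $p-3$ collars whose moduli tend to infinity, and it leaves every bounded neighborhood of their boundaries. One collar therefore has $|a|m\geq1/p$ eventually, which proves (b). A simple geodesic as in (c) has bounded length and stays in a compact part of one limit surface, so its $q$-length tends to zero. This proves (c).
\end{proof}

\section{The distance to the base cases}\label{sec:distance}
In this section $h\in\Tw$, $x_j=x_0h^j$, and $n\geq\max\{2,\dist(x_0,x_1)\}$.

\begin{lemma}\label{lem:contract}
Suppose that $f$ does not cover a pillowcase. There are $\eps>0$ and $C$ with the following property. Let $h$ be rational, let $M\geq1$ and $T\geq(Mn)^C$, and put $L_j=\dist(x_j,x_{j+M})$. If $L_{j+T}>L_j-\eps$, then $L_{j+T}\leq C(n+\log M)$.
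\end{lemma}
\begin{proof}
Put $\theta=1/(20p)$ and take $\mu$ from Lemma~\ref{lem:thin}(a). Take $\eta$ so that $\kappa(q)<\eta$ suffices for part (b), and for part (c) with the constants $\theta$ and $e^2\mu$. Take $\eps$ so that Proposition~\ref{prop:thick} holds with $4\eps$, and small enough in terms of $p$ for the estimates below.

Write $L=L_j$ and $L'=L_{j+T}$. We may assume $L\geq2$. Let $z_t$, $0\leq t\leq L$, be the geodesic from $x_j$ to $x_{j+M}$. Put $y_t=z_th^T$ and $\Ext_t=\Ext_{y_t}$. Let $q$ be the differential of norm $1$ on $y_0$ that defines the Teichm\"uller map to $y_L$. Its two foliations $\F^\pm$ satisfy
$$\Ext_0(\F^\pm)=i(\F^+,\F^-)=1,\qquad\Ext_L(\F^\pm)=e^{\pm2L'}.$$
The functions $u^\pm(t)=\frac12\log\Ext_t(\F^\pm)$ are $1$-Lipschitz. So $t\mp u^\pm(t)$ is non-decreasing, with total increase less than $\eps$. Every interval of length $1/2$ therefore contains a {\it good time}, at which both derivatives have absolute value at least $1-4\eps$.

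Let $q_t^\pm$ be the differential on $y_t$ with vertical foliation $e^{-u^\pm(t)}\F^\pm$. It has norm $1$. By (T1) and (T3), $\|h^T_*q_t^\pm\|\geq1-4\eps$ at good times. Since $\dist(z_t,z_th)\leq2L+n\leq3Mn$, Proposition~\ref{prop:thick} gives $\kappa(q_t^\pm)<\eta$ at all good times.

\p{A cylinder in the middle} Fix a good time $t_0$ within $1/2$ of $L/2$. Locally write $q_{t_0}^+=a^2dz^2$ and $q_{t_0}^-=b^2dz^2$. The intersection number of their vertical foliations is at most $\int|\mathrm{Im}(a\bar b)|$. (When one foliation has closed leaves, integrate over them. The general case follows by continuity.) This intersection number is at least $e^{-\eps}$. Now $|a^2+b^2|=|a+\sqrt{-1}b|\,|a-\sqrt{-1}b|$, and the squares of the two factors are $|a|^2+|b|^2\pm2|\mathrm{Im}(a\bar b)|$. The Cauchy--Schwarz inequality gives
$$\|q_{t_0}^++q_{t_0}^-\|\leq\sqrt{8\eps}.$$

Take the cylinder of $q_{t_0}^+$ given by Lemma~\ref{lem:thin}(b), with core $\alpha$ and circumference $\ell$. Then $\Ext_{t_0}(\alpha)\leq\min\{1/2,4p\ell^2\}$. On some subcylinder of modulus $2$, the holomorphic function $q_{t_0}^-/q_{t_0}^++1$ has mean absolute value $O(\sqrt\eps)$. It is therefore uniformly $O(\sqrt\eps)$ on the middle circle. The two foliations are nearly orthogonal along this circle, so the circle is transverse to one of them with measure at least $\ell/2$. After reversing the path if necessary, this is the foliation of $q_{t_0}^+$. A closed transversal realizes its intersection number. So the function
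$$\rho(t)=\frac{i(\F^+,\alpha)^2}{\Ext_t(\F^+)\Ext_t(\alpha)}$$
satisfies $\rho(t_0)\geq1/(16p)$.

\p{The cylinder persists} Let $t\leq t_0$. From $t_0$ to $t$, the extremal length of $\F^+$ shrinks by a factor of at least $e^{2(t_0-t)-2\eps}$, and that of $\alpha$ grows by a factor of at most $e^{2(t_0-t)}$. Hence $\rho(t)\geq\theta$, and so
$$|\alpha|_{q_t^+}^2\geq\theta\Ext_t(\alpha)\qquad(0\leq t\leq t_0).$$
By Lemma~\ref{lem:thin}(c), $\Ext_t(\alpha)$ avoids $[e^{-2}/\mu,1]$ at good times $t\leq t_0$. Move from $t_0$ toward $0$ through good times, in steps of length at most $1$. Each step changes $\Ext_t(\alpha)$ by a factor of at most $e^2$, so it stays below $e^{-2}/\mu$. It follows that $\Ext_0(\alpha)\leq1/\mu$.

Since $q_0^+=\pm q$, Lemma~\ref{lem:thin}(a) gives a flat cylinder $A$ of $q$ with core $\alpha$. By Lemma~\ref{lem:depth},
\begin{equation}\label{eq:area}
\operatorname{area}(A)\geq|\alpha|_q^2\geq\theta\Ext_0(\alpha)\geq e^{-Cn}.
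\end{equation}
Also $i(\F^+,\alpha)\leq1$ by (T3). So $\rho(t_0)\geq\theta$ gives $\Ext_{t_0}(\alpha)\leq Ce^{-2t_0}$, and hence $\Ext_L(\alpha)\leq C$.

\p{Twisting about the cylinder} By Lemma~\ref{lem:depth}, each $x_i$ has a curve $\beta_i$ that crosses $\alpha$ and has extremal length at most $e^{Cn}$. By (T3), $i(\beta_i,\beta_{i+1})\leq e^{Cn}$. The relative twisting of two curves about $\alpha$ is the intersection number of their crossing lifts in the annular cover. It satisfies the triangle inequality up to an additive constant, and it is bounded linearly by their intersection number \cite[Section 2]{MM}. So $\beta=\beta_{j+T}$ and $\beta'=\beta_{j+T+M}$ have relative twisting at most $Me^{Cn}$.

The flat geodesics of $\beta$ and $\beta'$ cross $A$ in straight segments, with displacement vectors $v$ and $v'$. Transverse crossings of flat geodesics are essential in the annular cover, so the segments cross at most $Me^{Cn}$ times. If $v_\alpha$ is the displacement vector of the core, then $v'=v+sv_\alpha$ with $|s|\leq Me^{Cn}$. In the metric of $q$ we have $|v_\alpha|\leq1$ and $|v|\leq e^{Cn}$, so $|v'|\leq Me^{Cn}$.

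After horizontal stretching by $e^{L'}$ to reach $y_L$, both $v_\alpha$ and $v'$ have length at most $e^{Cn}$. Their horizontal components in $q$ are therefore at most $e^{Cn-L'}$. Hence
$$\operatorname{area}(A)=|v_\alpha\wedge v'|\leq Me^{Cn-L'}.$$
Comparison with \eqref{eq:area} gives $L'\leq Cn+\log M$.
\end{proof}

\begin{proposition}\label{prop:distance}
If $f$ does not cover a pillowcase and $h$ is rational, then $\dist(x_0,x_h)\leq n^C$.
\end{proposition}
\begin{proof}
Take $N$ from Lemma~\ref{lem:progress} with $R=1$. Choose $M=NM'$, with $M'=O(n)$ so large that $M'$ exceeds the bound $C(n+\log M)$ in Lemma~\ref{lem:contract}. Take the least $T$ allowed there. Since $L_0\leq Mn$, there is $j\leq T(Mn/\eps+1)$ with $L_j<M'$. If $\dist(x_j,x_h)\geq M'+1$, then Lemma~\ref{lem:progress} would give $L_j\geq M'$. So $\dist(x_0,x_h)\leq jn+M'+1$.
\end{proof}

\p{Four points} Let $p=4$, so that $\T$ is a hyperbolic plane. For small $\eps_0$, the horoballs $H_\alpha=\{x\mid\Ext_x(\alpha)<\eps_0\}$ are a definite distance apart and miss $x_0$. Call the complement of their union the {\it thick part}. It is compact modulo $G$. By (T1) and the Schwarz lemma, each twist contracts strictly at every point. Since $\Tw/G$ is finite, there is $c>0$ such that every twist has derivative of norm at most $1-c$ within distance $1$ of the thick part. This contraction is also used in \cite{BDP,FPP}.

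\begin{proposition}\label{prop:four}
Let $p=4$. If $h$ is rational, then $\dist(x_0,x_h)\leq Cn^2$. Otherwise $h$ has a unique obstruction $\alpha$, and $\dist(x_0,H_\alpha)\leq Cn^2$. Lemma~\ref{lem:progress} also holds for obstructed twists, with $H_\alpha$ in place of $x_h$.
\end{proposition}
\begin{proof}
Suppose that $x$ and $xh$ both lie in $H_\alpha$. For small $\eps_0$, (T2) shows that $\alpha$ is a lift of a short curve on $x$, which must be $\alpha$. Put $\lambda=A^h_{\alpha\alpha}$ and $K=d!$, so that $D_\alpha^Kh=hD_\alpha^{\lambda K}$. Use a half-plane coordinate $z$ in which $D_\alpha$ is a unit translation. Then $z\mapsto zh$ descends to a map of punctured disks with a simple zero at the puncture. So its Euclidean derivative tends to $\lambda$ as $\mathrm{Im}\,z\to\infty$. There are finitely many such pairs $(h,\alpha)$ up to conjugation and multiplication by powers of $D_\alpha$. We may therefore choose $\eps_0$ so that, whenever $\lambda<1$, the map is a uniform Euclidean contraction on $H_\alpha$.

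Put $\delta_j=\dist(x_j,x_{j+1})$. Call $j$ {\it thick} if the segment $[x_j,x_{j+1}]$ meets the thick part. The index $0$ is thick, and $\delta_{j+1}\leq\delta_j-c\min\{\delta_j,1\}$ for thick $j$.

Consider a maximal run of other indices, starting at $a$. Its segments lie in one horoball $H_\alpha$. If $\lambda\geq1$, then $\alpha$ is an obstruction, and we stop at $x_a$. Let $\lambda<1$. The point $x_a$ is within $n$ of the thick part, so $|x_{a+1}-x_a|\leq e^{Cn}$ in the coordinate $z$. The Euclidean steps decrease geometrically, so the whole run stays within Teichm\"uller distance $Cn$ of $x_a$. If the run is infinite, it converges to $x_h$, and we stop there.

If we never stop, then one of the first $n/c+1$ thick indices has $\delta_j\leq1$. Conjugating to bring $x_j$ near $x_0$ turns $h$ into one of finitely many twists. So $x_j$ is a bounded distance from a fixed point or from the horoball of an obstruction. In every case we have used $O(n)$ thick indices and runs, each of which moves the orbit by $O(n)$.

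Finally, let $\alpha$ be an obstruction. By the Gr\"otzsch inequality, $h$ maps $H_\alpha$ into itself. A shortest segment from $H_\alpha$ to an outside point starts in the thick part. So $h$ reduces the distance $s$ to $H_\alpha$ by at least $c\min\{s,1\}$. This proves the last statement. It also proves uniqueness, since an orbit cannot approach two of the horoballs.
\end{proof}

\section{Proof of Main Theorems}
We now run the reduction formulae of Section~\ref{sec:reduction} for the number of steps given by Section~\ref{sec:distance}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal R$ be the set of rational twists whose fixed point is within $E+1$ of some point $\Phi[e]$. The fixed points of twists project to a finite subset of $\M$, while $\Phi[e]$ leaves every compact subset of $\M$ as $\max e\to\infty$. So only finitely many $e$ occur. The elements of $\mathcal R$ thus move $x_0$ a bounded distance, and $\mathcal R$ is finite. These are the base cases.

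Let $h=gf$, so that $\dist(x_0,x_0h)\leq Cn$. Take $N$ from Lemma~\ref{lem:progress} with $R=E+1$, and start at a fixed net point $y_0$. Given $y_i=\Phi[e]k$, use Lemma~\ref{lem:reduction} repeatedly to write $kh^N=bu$, where $b$ is one of the representatives in $\B_{d^N}$. Lemma~\ref{lem:net} gives a net point $\Phi'[e']g'$ within $E$ of $\Phi[e]b$. Set $y_{i+1}=\Phi'[e']g'u$, and shorten the word $g'u$. Then $y_{i+1}$ is within $E$ of $y_ih^N$.

By induction, $\dist(x_0,y_i)\leq C(i+1)n$, and the exponents of $y_i$ satisfy $\max e\leq C(i+1)$. Since $\dist(x_0,\Phi[e])\leq C(1+\max e)$, the shortened word for $k$ has size at most $C(i+1)n$. So $y_i$ is computed in time polynomial in $i$ and $n$, whether or not $h$ is rational.

If $h$ is rational, then
$$\dist(y_{i+1},x_h)\leq\max\{\dist(y_i,x_h)-1,\ E+1\}.$$
By Proposition~\ref{prop:distance} or~\ref{prop:four}, after $n^C$ iterations the point $y_i=\Phi[e]k$ is within $E+1$ of $x_h$. The fixed point of $khk^{-1}$ is $x_hk^{-1}$, so $khk^{-1}\in\mathcal R$.

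The algorithm therefore performs this many iterations and compares $khk^{-1}$ with each element of $\mathcal R$. Since $G$ acts freely on $\B_d$, Lemma~\ref{lem:reduction} reduces each comparison to the word problem in $G$. If there is a match, the algorithm returns it together with $k$. If there is none, $h$ is obstructed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
In the rational case the final $e$ is bounded. So $\dist(x_0,x_0k)\leq Cn^2$ by Proposition~\ref{prop:four}, and the shortened word for $k$ has size at most $Cn^2$. In the obstructed case, the same proposition gives $\Ext_{x_0}(\alpha)\leq e^{Cn^2}$, and $\Ext_{x_0}(\alpha)$ is comparable to the square of the height.

To find $\alpha$, choose $N$ so that the last statement of Proposition~\ref{prop:four} also holds with $R=E+1$. The algorithm then ends at a point $\Phi[e]k$ within $E+1$ of $H_\alpha$. So the obstruction of $h'=khk^{-1}$ has bounded extremal length at $\Phi[e]$. It belongs to a fixed finite list of curves, because for large $e$ only the curve pinched by the chart has bounded extremal length. A curve $\gamma$ in this list obstructs $h'$ exactly when $D_\gamma^Kh'=h'D_\gamma^{K'}$ for $K=d!$ and some $K'$ with $K\leq K'\leq dK$. This can be tested in polynomial time.

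Two rational twists are compared using a table of the equivalences within $\mathcal R$. Two obstructed twists may be replaced by conjugates $h_1,h_2$ whose obstructions $\gamma_1,\gamma_2$ are in the finite list. By uniqueness, an equivalence carries $\gamma_2$ to $\gamma_1$. It therefore has the form $D_{\gamma_1}^{Km}k_0$, where $m\in\mathbb Z$ and $k_0$ belongs to a fixed finite set of mapping classes, not necessarily pure. So we must decide whether
$$k_0h_2k_0^{-1}=h_1D_{\gamma_1}^{(K-K')m}$$
for some $k_0$ and $m$. Write $h_1=b_iu_1$ and $k_0h_2k_0^{-1}=b_{i'}u_2$. The condition is that $i=i'$ and that $u_1^{-1}u_2$ is a power of $D_{\gamma_1}^{K-K'}$. Since $G$ is a subgroup of $\mathrm{PSL}_2(\mathbb Z)$, this is decided by multiplying integer matrices with polynomially many digits.
\end{proof}

Corollary~\ref{cor:main} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}.

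\end{document}
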